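\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[mathcal]{eucal}

\newtheorem{theo}{{\bfseries Theorem}}[section]
\newtheorem{prop}[theo]{{\bfseries Proposition}}
\newtheorem{lem}[theo]{{\bfseries Lemma}}
\newtheorem{cor}[theo]{{\bfseries Corollary}}
\newtheorem{ex}[theo]{{\bfseries Example}}
\newtheorem{ques}[theo]{{\bfseries Question}}

\def \Z {\mathbb Z}
\def \R {\mathbb R}
\def \T {\mathbb T}
\def \A {\mathcal A}
\def \CC {\mathcal C}
\def \F {\mathcal F}
\def \G {\mathcal G}
\def \ep {\epsilon}
\def \bx {\mathbf x}
\def \by {\mathbf y}
\newcommand{\pf}{{\bfseries Proof:} }
\newcommand{\done}{\par $\Box$ \vspace{.5cm}}

\numberwithin{equation}{section}

\begin{document}

\title[Relative Mixing]{\bfseries Relative Mixing and the Structure of
Vague Transitive Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akin and Wiseman proved that a chain transitive, strong chain transitive or
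vague transitive system is mixing in the same sense unless it has a nontrivial
equicontinuous factor of a corresponding type. We prove the three dichotomies
relative to a factor, theirs being the case of the one-point factor. In the
chain and vague cases nothing is required of the factor map when the base is a
minimal homeomorphism. This gives a topological Furstenberg--Zimmer theorem with
no proximal extensions and no minimality assumption: every vague transitive
system is a vague mixing extension of a unique minimal distal system. The
dichotomies also hold for arbitrary sets of surjective closed relations.
Examples show that the hypotheses on the factor cannot be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be a continuous map, or more generally a closed relation, on a compact
metric space $(X,d)$. It is \emph{chain transitive} if any point can be joined
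to any other by a pseudo-orbit whose largest error is as small as we please, and
\emph{strong chain transitive} if the sum of the errors can be made as small as
we please. It is \emph{vague transitive} if $X \times X$ is the only closed,
transitive relation containing $f$. A topologically transitive map has all three
properties. In each sense, $f$ is \emph{mixing} if $f \times f$ is transitive.

The main theorem of Akin and Wiseman \cite{AW} says that a transitive $f$ fails
to be mixing exactly when it has a nontrivial minimal factor which is,
respectively, a periodic orbit, an isometry with a Lipschitz factor map, or an
equicontinuous homeomorphism. When such a factor is present, their theorem does
not say what lies above it. Our aim is to repeat the dichotomy over the factor
and, in the vague case, to continue until only mixing is left.

A \emph{factor map} from $f$ onto a homeomorphism $g$ of a compact metrizable
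space $Z$ is a continuous surjection $p : X \to Z$ with $p(y) = g(p(x))$ for all
$(x,y) \in f$. We write $X_z = p^{-1}(z)$ and
\[ X^{[n]} \ = \ \bigcup_{z \in Z} \ (X_z)^n \ \subset \ X^n. \]
This space carries the max metric, and $f^{[n]}$ is the restriction to it of
$f \times \dots \times f$. In each of the three senses, $f$ is \emph{mixing over
$Z$} if $f^{[2]}$ is transitive. For chains this definition is due to Richeson
and Wiseman \cite{RW}.

An \emph{intermediate extension} is a factorization $p = q \circ \pi$ in which
$\pi$ is a factor map onto a homeomorphism of a space $Y$. It is
\emph{nontrivial} if $q : Y \to Z$ is not injective. It is \emph{isometric} if
there is a continuous, invariant function on $Y^{[2]}$ which is a metric on each
fiber. The composition of this function with $\pi \times \pi$ is the
\emph{lifted metric} on $X^{[2]}$. If $q$ is a finite covering, then it is
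isometric for the zero-one metric, which is locally constant.

We say that $p$ is \emph{open over $z$} if the map $z' \mapsto X_{z'}$ is
continuous at $z$ for the Hausdorff metric $d_H$. Thus, $p$ is open iff it is
open over every point. We will use the condition
\begin{itemize}
\item[(O)] Every minimal set of $g$ contains a point over which $p$ is open.
\end{itemize}
For any $p$, the points over which it is open form a dense $G_\delta$ set, see
\cite{A93} Theorem 7.19. So (O) holds for every factor map when $g$ is minimal,
and for every $g$ when $p$ is open. We call $p$ \emph{Lipschitz open} if
$d_H(X_{p(x)},X_{p(y)}) \leq K d(x,y)$ for some constant $K$. Such a map is open.

\begin{theo}\label{main}
Let $f$ be a closed relation on a compact metric space $(X,d)$, and let
$p : X \to Z$ be a factor map onto a homeomorphism. Assume (O).
\begin{enumerate}
\item[(a)] For chain transitive $f$, either $f$ is chain mixing over $Z$ or some
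nontrivial intermediate extension is a finite covering.
\item[(b)] For strong chain transitive $f$ and Lipschitz open $p$, either $f$ is
strong chain mixing over $Z$ or some nontrivial intermediate extension is
isometric with a Lipschitz lifted metric.
\item[(c)] For vague transitive $f$, either $f$ is vague mixing over $Z$ or some
nontrivial intermediate extension is isometric.
\end{enumerate}
The two alternatives never hold together. Under the first, every $f^{[n]}$ is
transitive in the sense concerned.
\end{theo}

When $Z$ is a point the conditions on $p$ hold automatically, and we recover the
theorem of \cite{AW}. Because (c) needs no openness over a minimal base, it can
be iterated. Recall that a homeomorphism $g$ is \emph{distal} if the orbit of
each pair of distinct points stays away from the diagonal.

\begin{theo}\label{structure}
Every vague transitive closed relation $f$ on a compact metric space has a
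factor map $p : X \to Z$ onto a minimal, distal homeomorphism such that $f$ is
vague mixing over $Z$. All the relations $f^{[n]}$ are then vague transitive.
The factor $Z$ is unique up to isomorphism: it is the largest minimal, distal
factor of $f$.
\end{theo}

This has the form of the structure theorem of Furstenberg \cite{F77} and Zimmer
\cite{Zi}, with vague transitivity in place of ergodicity. The classical
topological counterpart, due to Ellis, Glasner and Shapiro \cite{EGS} and Veech
\cite{V}, concerns minimal systems. It obtains the stronger property of relative
weak mixing, but only after passing to a proximal extension and admitting
proximal steps in the tower. Example \ref{sturm} shows that weak mixing cannot
be had in Theorem \ref{structure}. For chain transitive maps there is a
structure theorem in \cite{RW}, with a periodic orbit or an odometer as the
factor. Open isometric extensions of nonminimal systems are studied by Edeko and
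Kreidler \cite{EK}.

Even when $f$ is a single homeomorphism, our proof leads to noncommuting
relations on a fiber, and so it covers sets of relations as well. For such a set
$\F$ let $\F^{[n]} = \bigcup_{f \in \F} f^{[n]}$, so that all coordinates move
by the same member of $\F$. Transitivity of $\F$ and mixing over $Z$ refer to
$\F^{[1]}$ and $\F^{[2]}$. An intermediate extension, and its metric, must serve
for every member of $\F$. A relation is \emph{surjective} if both of its
coordinate projections are onto.

\begin{theo}\label{family}
Let $\F$ be a nonempty set of surjective closed relations on a compact metric
space $(X,d)$. Let $p : X \to Z$ be open, and suppose that it is a factor map
from each $f \in \F$ onto a homeomorphism $g_f$. Then all the assertions of
Theorem \ref{main} hold with $\F$ in place of $f$.
\end{theo}

With $Z$ a point, this gives the three dichotomies for every semigroup of
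continuous surjections. If in addition $X$ is finite, it corresponds to the
theorem of Protasov and Voynov \cite{PV}: an irreducible set of nonnegative
matrices without zero rows or columns has a positive product unless its members
all permute the classes of a nontrivial partition.

The proofs do not use the dichotomies of \cite{AW}. They rest on a limit theorem
for barrier functions, Theorem \ref{limit}, which also sharpens the strong chain
dichotomy for one map. If $f$ is a strong chain transitive map and $\ell_k(x,y)$
is the least total error of a $k$-step chain from $x$ to $y$, then
\begin{equation}\label{onemap}
\ell_k(x,y) - d_*(f^k(x),y) \ \longrightarrow \ 0
\quad \text{uniformly as } k \to \infty,
\end{equation}
where $d_*$ is the largest invariant pseudo-metric with $d_* \leq d$.

Our notation for relations is that of \cite{A93} and \cite{AW}. Spaces are
compact and metrizable, products have the max metric, and relations are
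nonempty. In a composition $s \circ r$ the relation $r$ acts first. We write
$r^{(n)}$ for the $n$-fold product of $r$, $1_X$ for the diagonal, and
$\bar V_\ep$ for the relation $\{ d \leq \ep \}$ on the space under discussion.
A function $\sigma$ of two variables is \emph{invariant} under $r$ if
$\sigma(x,x') = \sigma(y,y')$ whenever $(x,y), (x',y') \in r$.

\section{Chains}

Let $h$ be a relation, not necessarily closed, on $(X,d)$. A \emph{chain} is a
sequence $(a_1,b_1), \dots, (a_k,b_k)$ in $h$ with $k \geq 1$. Its \emph{errors}
from $x$ to $y$ are
\[ d(x,a_1), \ d(b_1,a_2), \ \dots, \ d(b_{k-1},a_k), \ d(b_k,y). \]
As in \cite{AW}, which adapts \cite{FP}, the barrier functions $m^h(x,y)$ and
$\ell^h(x,y)$ are the infima, over all chains, of the largest error and of the
sum of the errors. Both vanish on $h$, satisfy the triangle inequality, and are
$1$-Lipschitz in each variable. Hence, their zero-sets $\CC h$ and $\A h$ are
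closed and transitive, and $\G h \subset \A h \subset \CC h$, where $\G h$ is
the least closed, transitive relation containing $h$. Vague, strong chain and
chain transitivity say that $\G h$, $\A h$ and $\CC h$, respectively, equal
$X \times X$. A chain transitive closed relation is surjective, since its two
projections are closed and dense.

A \emph{Lyapunov function} for $h$ is a continuous $L : X \to \R$ with
$L(y) \leq L(x)$ for $(x,y) \in h$. It is \emph{invariant} if equality always
holds. The following facts are standard; compare \cite{A93} and \cite{FP}.

\begin{lem}\label{lyap} Let $h$ be a relation on $(X,d)$.
\begin{enumerate}
\item[(a)] If $h$ is chain transitive, its locally constant Lyapunov functions
are constant. If it is not, then $\bar V_\ep \circ h \circ \bar V_\ep$ has a
nonconstant Lyapunov function for some $\ep > 0$.
\item[(b)] The relation $h$ is strong chain transitive iff its Lipschitz
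Lyapunov functions are constant.
\item[(c)] The relation $h$ is vague transitive iff its Lyapunov functions are
constant.
\end{enumerate}
\end{lem}

\pf (c): For a Lyapunov function $L$, the closed, transitive relation
$\{ (x,y) : L(y) \leq L(x) \}$ contains $\G h$. This gives one direction. If
$\G h \neq X \times X$, then by transitivity it omits a pair $(x,y)$ with
$x \neq y$. By Nachbin's theorem \cite{N}, whenever a closed, reflexive,
transitive relation on a compact Hausdorff space omits $(x,y)$, it has a Lyapunov
function with $L(x) < L(y)$. Apply this to $1_X \cup \G h$.

(b): A $K$-Lipschitz Lyapunov function satisfies
$L(y) - L(x) \leq K \ell^h(x,y)$. Conversely, $\ell^h(x,\cdot)$ and
$-\ell^h(\cdot,y)$ are Lipschitz Lyapunov functions. If all of them are constant,
then $\ell^h$ is constant, and so is zero.

(a): A locally constant function does not change across sufficiently small
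errors, which proves the first statement. For the second, choose $x, y$ and
$\ep > 0$ with $2\ep < m^h(x,y)$, and let
$h' = \bar V_\ep \circ h \circ \bar V_\ep$. Since $m^h \leq m^{h'} + 2\ep$, the
pair $(x,y)$ is not in $\CC h'$, and so not in $\G h'$. Apply (c).
\done

Now let $\F$ be a nonempty set of surjective closed relations on $X$. For a word
$w = f_1 \dots f_k$ in $\F$, with $k \geq 1$, let
$f_w = f_k \circ \dots \circ f_1$. Let $\ell_w(x,y)$ be the least sum of errors
from $x$ to $y$ among chains with $(a_i,b_i) \in f_i$ for $i = 1, \dots, k$.

\begin{theo}\label{limit} Assume that $\bigcup \F$ is strong chain transitive.
\begin{enumerate}
\item[(a)] There is a largest pseudo-metric $d_* \leq d$ which is invariant under
every member of $\F$.
\item[(b)] For every $\ep > 0$ there is a word $v$ such that, for every word $w$
containing $v$ as a block, all $(x,x') \in f_w$ and all $y \in X$,
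\[ d_*(x',y) \ \leq \ \ell_w(x,y) \ \leq \ d_*(x',y) + \ep. \]
\item[(c)] For every $n$, each Lipschitz Lyapunov function for
$\bigcup_{f \in \F} f^{(n)}$ on $X^n$ is invariant.
\end{enumerate}
\end{theo}

For a single map, (b) is (\ref{onemap}). The proof combines the min-plus product
of weak KAM theory, see \cite{Za}, with the use of a minimal idempotent, which is
familiar from Perron--Frobenius theory for semigroups, see \cite{Ra}.
\vspace{.3cm}

\pf For continuous functions $s, t$ on $X \times X$ define
\[ (st)(x,y) \ = \ \min_{a \in X} \ [s(x,a) + t(a,y)]. \]
This product is associative and jointly continuous for the sup norm, and
$\ell_v \ell_w = \ell_{vw}$. Each $\ell_w$ is nonnegative, is $1$-Lipschitz in
each variable, and vanishes on the surjective relation $f_w$. By the
Arzel\`a--Ascoli theorem, the closure $S$ of $\{ \ell_w \}$ is a compact
semigroup. For $s \in S$ and $x \in X$, each of $s(x,\cdot)$ and $s(\cdot,x)$ has
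a zero. By strong chain transitivity and compactness, every pair $(x,y)$ is a
zero of some member of $S$.

Every compact topological semigroup $S$ contains an idempotent $e$ such that
$G = eSe$ is a group with identity $e$, see \cite{BJM} Chapter 1. For $u \in G$
the closure of $\{ u^m : m \geq 1 \}$ is a compact subsemigroup of $G$. It
contains an idempotent, and so it contains $e$.

{\bfseries Step 1} ($e$ vanishes on the diagonal): Given $x$, choose $x', x''$
with $e(x,x') = e(x'',x) = 0$, and $s \in S$ with $s(x',x'') = 0$. Then $u = ese$
vanishes at $(x,x)$. So do its powers, and hence so does $e$.

It follows that $e \leq d$ and that $ese \leq s$ for all $s \in S$. Since
$ee = e$, the function $e$ satisfies the triangle inequality.

{\bfseries Step 2} (if $t \in G$ and $t(x,y) = 0$, then $t^{-1}(y,x) = 0$):
Choose $s \in S$ with $s(y,x) = 0$. Then $u = ese$ vanishes at $(y,x)$ and $ut$
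vanishes at $(y,y)$. So $(ut)^m t^{-1} = (ut)^{m-1} u$ vanishes at $(y,x)$ for
every $m \geq 1$. The closure of this set of elements contains $et^{-1} = t^{-1}$.

For $f \in \F$ put $t_f = e \ell_f e$. Then $t_f$ vanishes on $f$, and so
$t_f^{-1}(y,x) = 0$ for all $(x,y) \in f$.

(a): Let $(x,y), (x',y') \in f$. From $e = t_f^{-1} e t_f$ we get
$e(y,y') \leq e(x,x')$, and from $e = t_f e t_f^{-1}$ we get the reverse
inequality. Thus, $e$ is invariant.

Let $\sigma \leq d$ be any invariant pseudo-metric. Let $w = f_1 \dots f_k$ and
let $x = x_0, \dots, x_k = x'$ satisfy $(x_{i-1},x_i) \in f_i$. For a chain with
$(a_i,b_i) \in f_i$, and with $b_0 = x$,
\[ \sigma(x_i,b_i) \ = \ \sigma(x_{i-1},a_i) \ \leq \
\sigma(x_{i-1},b_{i-1}) + d(b_{i-1},a_i). \]
Summing, and adding the last error, we obtain
\begin{equation}\label{lower}
\sigma(x',y) \ \leq \ \ell_w(x,y) \qquad \text{for } (x,x') \in f_w, \ y \in X.
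\end{equation}
Hence, $\sigma(x,y) \leq \sigma(x',x) + \sigma(x',y) \leq \ell_w(x,x) +
\ell_w(x,y)$. Letting $\ell_w$ tend to $e$ gives $\sigma \leq e$. This applies to
$\sigma(x,y) = \max[e(x,y),e(y,x)]$, and so $e$ is symmetric. Thus, (a) holds
with $d_* = e$.

(b): The first inequality is (\ref{lower}). Choose $v$ with
$|\ell_v - e| \leq \ep/2$. Let $w = w'vw''$, where an empty word acts as $1_X$.
Choose $x_1, x_2, y_2$ with $(x,x_1) \in f_{w'}$, $(x_1,x_2) \in f_v$ and
$(x_2,x'), (y_2,y) \in f_{w''}$. Then $e(x_1,x_2) \leq \ep/2$ and
$e(x_2,y_2) = e(x',y)$. Therefore,
\[ \ell_w(x,y) \ \leq \ \ell_v(x_1,y_2) \ \leq \ e(x_1,y_2) + \ep/2
\ \leq \ e(x',y) + \ep. \]

(c): Let $L$ be such a function, with Lipschitz constant $K$. By running $n$
chains along the same word $w$ we see that, for all $\bx, \by \in X^n$,
\[ L(\bx) - L(\by) \ \leq \ K \sum_{i=1}^n s(y_i,x_i) \]
when $s = \ell_w$. The inequality passes to every $s \in S$. If
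$(\bx,\by) \in f^{(n)}$, take $s = t_f^{-1}$ to obtain $L(\bx) \leq L(\by)$.
\done

\section{Mixing over a Factor}

Fix a continuous surjection $p : X \to Z$ and a continuous function
$L : X^{[n]} \to \R$. For a closed subset $A$ of a fiber and $x, x' \in A$, let
$\rho^A(x,x')$ be the maximum of $|L(\bx) - L(\bx')|$ over those
$\bx, \bx' \in A^n$ such that $\bx'$ is obtained from $\bx$ by changing a single
coordinate from $x$ to $x'$. Define $\rho$ on $X^{[2]}$ by using $A = X_z$ on
$X_z \times X_z$.

Let $\omega(\ep)$ be the maximum of $|L(\bx) - L(\by)|$ over pairs at distance at
most $\ep$. On each fiber $\rho$ is a pseudo-metric with
$\rho \leq \omega \circ d$, and so it is continuous there. Changing one
coordinate at a time shows that
\begin{equation}\label{lip}
|L(\bx) - L(\by)| \ \leq \ \sum_{i=1}^n \rho(x_i,y_i)
\qquad \text{for } \bx, \by \in (X_z)^n.
\end{equation}

This is the classical passage from an invariant kernel to an invariant metric,
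used for example in \cite{F77}. Here there are two difficulties. A Lyapunov
function is only monotone, and when $p$ is not open $\rho$ need not be continuous
across fibers. We deal with both by means of a one-sided variant of the pointed
Gromov--Hausdorff distance.

A \emph{correspondence} from $z$ to $z'$ is a closed relation
$r \subset X_z \times X_{z'}$ which projects onto both fibers. Its \emph{defect}
is the least $c \geq 0$ such that $L(\by) \leq L(\bx) + c$ for all
$(\bx,\by) \in r^{(n)}$. For $x, y \in X$, let $D(x,y)$ be the least defect of a
correspondence which contains $(x,y)$. The minimum exists, because these
correspondences form a nonempty compact set in the Hausdorff metric and the
defect is continuous on it. By composing correspondences we see that $D$
satisfies the triangle inequality. Let
\[ \hat d(x,y) \ = \ \max[d(x,y), \ d_H(X_{p(x)},X_{p(y)})]. \]
If $\hat d(x,y) \leq \ep$, then
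\begin{equation}\label{jump}
\bar V_\ep \cap (X_{p(x)} \times X_{p(y)})
\end{equation}
is a correspondence containing $(x,y)$. Hence,
\begin{equation}\label{bound}
D(x,y) \ \leq \ \omega(\hat d(x,y)).
\end{equation}

\begin{prop}\label{rigid} Assume that $D$ is identically zero.
\begin{enumerate}
\item[(a)] If $r$ is a correspondence of defect zero, then $L(\bx) = L(\by)$ for
all $(\bx,\by) \in r^{(n)}$, and $\rho$ is invariant under $r$.
\item[(b)] If $z_k \to z$ and $X_{z_k} \to A$ in the Hausdorff metric, then every
point of $X_z$ is at $\rho$ distance zero from a point of $A$.
\item[(c)] The function $\rho$ is continuous on $X^{[2]}$.
\item[(d)] If $L$ is not constant, then $\rho$ is not identically zero.
\end{enumerate}
\end{prop}

\pf (a): The correspondences of defect zero from $z$ to itself are surjective
closed relations on $X_z$, and their union is $X_z \times X_z$. By (\ref{lip}),
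$L$ is Lipschitz on $(X_z)^n$ for the compatible metric $d + \rho$ on $X_z$.
Theorem \ref{limit}(c) shows that each of these correspondences preserves $L$.

Now let $r$ go from $z$ to $z'$. Since $D = 0$, there is a correspondence $s$ of
defect zero from $z'$ to $z$. Given $(\bx,\by) \in r^{(n)}$, choose $\bx'$ with
$(\by,\bx') \in s^{(n)}$. As $s \circ r$ preserves $L$,
\[ L(\bx) \ \geq \ L(\by) \ \geq \ L(\bx') \ = \ L(\bx). \]
So $r$ preserves $L$. Because $r$ is surjective, for $(x,y), (x',y') \in r$ the
maxima defining $\rho(x,x')$ and $\rho(y,y')$ run over the same set of numbers.

(b): Note that $A \subset X_z$. Choose correspondences $r_k$ of defect zero from
$z$ to $z_k$. A subsequence converges to a closed relation
$r \subset X_z \times A$ which projects onto $X_z$ and onto $A$. By (a) and
continuity, $r$ preserves $L$. Choose any map $\phi : X_z \to A$ whose graph lies
in $r$. As in (a),
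\[ \rho(x,x') \ = \ \rho^A(\phi(x),\phi(x')) \ \leq \ \rho(\phi(x),\phi(x')). \]
We now use the standard argument for noncontracting maps of a compact space.
Given $x \in X_z$ and $\ep > 0$, there exist $i < j$ with
$\rho(\phi^i(x),\phi^j(x)) < \ep$. Then $\rho(x,\phi^{j-i}(x)) < \ep$, and
$\phi^{j-i}(x) \in A$. So the minimum of $\rho(x,\cdot)$ on the compact set $A$
is zero.

(c): Let $(x_k,x_k') \to (x,x')$ in $X^{[2]}$, and let $z_k = p(x_k)$. It
suffices to treat a subsequence along which $X_{z_k}$ converges to some $A$.
Uniform continuity of $L$ gives $\rho(x_k,x_k') \to \rho^A(x,x')$. By (b) and
(\ref{lip}), any coordinate of a tuple in the fiber of $x$ can be moved into $A$
without changing $L$. Hence, $\rho^A(x,x') = \rho(x,x')$.

(d): Since $D = 0$, the value $L(x,\dots,x)$ does not depend on $x$. If
$\rho = 0$, then (\ref{lip}) shows that $L$ is constant.
\done

We now bring in the dynamics. Let $\F$ be a nonempty set of surjective closed
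relations such that $p$ is a factor map from each $f \in \F$ onto a homeomorphism
$g_f$. We assume one of the following.
\begin{itemize}
\item[(I)] The map $p$ is open.
\item[(II)] The set $\F$ has one member $f$, and (O) holds for $g = g_f$.
\end{itemize}
Since $f$ is surjective and $g_f$ is bijective,
$f_z = f \cap (X_z \times X_{g_f(z)})$ is a correspondence for each $z$.

\begin{prop}\label{vanish} Let $L$ be a Lyapunov function for $\F^{[n]}$. Each
of the following implies that $D$ is identically zero.
\begin{enumerate}
\item[(a)] The set $\F$ is chain transitive, and $L$ is a Lyapunov function for
$\bar V_\ep \circ \F^{[n]} \circ \bar V_\ep$ for some $\ep > 0$.
\item[(b)] The set $\F$ is strong chain transitive, $p$ is Lipschitz open and $L$
is Lipschitz.
\item[(c)] The set $\F$ is vague transitive.
\end{enumerate}
\end{prop}

\pf The relation $P = \{ D = 0 \}$ is reflexive and transitive. It contains every
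$f \in \F$, because each $f_z$ has defect zero.

For $\ep > 0$, let $U_\ep$ be the set of points of $Z$ having a neighborhood over
which any two fibers are within Hausdorff distance $\ep$. This set is open and
contains every point over which $p$ is open. If $B \subset U_\ep$ is compact,
then there is $\eta > 0$ such that
\begin{equation}\label{near}
p(c) \in B, \quad d(a,c), \ d(b,c) \leq \eta \quad \Longrightarrow \quad
\hat d(a,b) \leq \ep.
\end{equation}
In case (II), $U_\ep$ meets every minimal set of $g$. Every alpha or omega limit
set contains a minimal set, and so every forward orbit and every backward orbit
of $g$ visits $U_\ep$ infinitely often.

(b): By (\ref{bound}), $D \leq Kd$ for some constant $K$. The triangle inequality
then gives $D \leq K \ell^h = 0$, where $h = \bigcup \F$.

(c), Case (I): The function $\hat d$ is continuous. By (\ref{bound}) and the
triangle inequality, so is $D$. Thus, $P$ is closed, and vague transitivity gives
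$P = X \times X$.

(c), Case (II): We construct a closed, transitive relation between $f$ and $P$,
separating the finite iterates from the limit part as is done in \cite{A93}. For
$N \geq 1$ let $E_N = f^N \circ P \circ f^N \subset P$, and let
$E = \bigcap_N \overline{E_N}$. We claim that $E \subset E_N$ for every $N$.

Let $(x,y) \in E$. For each $k$ there is a pair $(x_0^k,y_0^k) \in E_k$ within
$1/k$ of $(x,y)$. So there are points with
\[ (x_{i-1}^k,x_i^k), \ (y_i^k,y_{i-1}^k) \in f \quad (1 \leq i \leq k),
\qquad (x_k^k,y_k^k) \in P. \]
It follows that $(x_i^k,y_j^k) \in P$ for all $i, j \leq k$. Along a diagonal
subsequence, $x_i^k \to x_i$ and $y_i^k \to y_i$ for every $i$. Since $f$ is
closed, $(x_i)$ is a forward orbit of $x$ and $(y_i)$ is a backward orbit of $y$.
Given $N$ and $\ep > 0$, choose $i, j \geq N$ with $p(x_i), p(y_j) \in U_\ep$.
For large $k$ in the subsequence, (\ref{near}) and (\ref{bound}) give
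\[ D(x_N,y_N) \ \leq \ D(x_i,y_j) \ \leq \ D(x_i,x_i^k) + D(y_j^k,y_j)
\ \leq \ 2\omega(\ep). \]
Letting $\ep \to 0$ we get $(x_N,y_N) \in P$. So $(x,y) \in E_N$, as claimed.

Thus, $E = \bigcap_N E_N$ and this set is closed. Let
$T = E \cup \bigcup_{k \geq 1} f^k$. Each $f^k$ is closed and $f^k \subset E_N$
for $k \geq 2N$, so $T$ is closed. Each of $f \circ E_N$, $E_N \circ f$ and
$E_N \circ E_N$ lies in $E_N$, so $T$ is transitive. Hence,
$X \times X = \G f \subset T \subset P$.

(a): With the given $\ep$, let $J = \{ \hat d \leq \ep \}$. If we compose $f_z$
on both sides with correspondences of the form (\ref{jump}), the result has
defect zero by the assumption on $L$. Hence,
\begin{equation}\label{fat}
J \circ f \circ J \ \subset \ P \qquad \text{for } f \in \F.
\end{equation}
In case (I), $J$ contains $\bar V_\delta$ for some $\delta > 0$. Any $x$ and $y$
are joined by a chain with errors at most $\delta$, and so $(x,y) \in P$.

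In case (II) we move the errors to the times when the chain lies over $U_\ep$.
By compactness, there are a compact set $B \subset U_\ep$ and an integer $M$ such
that, for every $z$, one of $g(z), \dots, g^M(z)$ is interior to $B$. Call
$x_0, \dots, x_N$, with $N \geq 1$, a \emph{$\delta$-orbit} if each
$(x_{i-1},x_i)$ is within $\delta$ of $f$. When $\delta = 0$ call it a
\emph{segment}. Since $f$ is closed, for each $\eta > 0$ and all small enough
$\delta$, every $\delta$-orbit with at most $M$ steps is within $\eta$ of a
segment with the same number of steps. For the same reason, when $\delta$ is
small every $\delta$-orbit with $M$ steps has $p(x_i) \in B$ for some $i \geq 1$.

Given $x$ and $y$, choose for each $k$ a $1/k$-orbit from $x$ to $y$. Cut it at
every term, other than the first and last, which lies over $B$. For large $k$
each piece has at most $M$ steps. If there is only one piece for infinitely many
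$k$, then a limit of these is a segment from $x$ to $y$, and so $(x,y) \in P$.

Otherwise, pass to a subsequence along which there are at least two pieces, the
first pieces converge to a segment starting at $x$, and the last pieces converge
to a segment ending at $y$. Take $\eta$ from (\ref{near}). For a large $k$,
replace the first and last pieces by these limits, which are then within $\eta$
of them, and replace each other piece by a segment within $\eta$ of it. By
(\ref{near}), the end of each segment is $J$ related to the start of the next.
So (\ref{fat}) gives $(x,y) \in P$.
\done

{\bfseries Proof of Theorems \ref{main} and \ref{family}:} These are the cases
(II) and (I), since a chain transitive closed relation is surjective.

Under the second alternative, the lifted metric is a nonconstant invariant
function for $\F^{[2]}$. It is locally constant in (a), Lipschitz in (b) and
continuous in (c). By Lemma \ref{lyap}, $\F^{[2]}$ is not transitive in the sense
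concerned. It remains to derive the second alternative from the assumption that
some $\F^{[n]}$ is not transitive.

Lemma \ref{lyap} provides a nonconstant $L$ on $X^{[n]}$ of the kind required in
Proposition \ref{vanish}. So $D = 0$ and Proposition \ref{rigid} applies. The
zero-set of $\rho$ is a closed equivalence relation on $X$, properly contained in
$X^{[2]}$. Let $\pi : X \to Y$ be the quotient map and write $p = q \circ \pi$.
The space $Y$ is compact and metrizable, and $q$ is not injective. Since
$\pi \times \pi : X^{[2]} \to Y^{[2]}$ is a quotient map, $\rho$ descends to a
continuous function on $Y^{[2]}$, which is a metric on each fiber.

Each correspondence of defect zero induces an isometry of one fiber of $q$ onto
another. Applying this to the $f_z$, we see that $(\pi \times \pi)(f)$ is a
bijection of $Y$ preserving the fiber metric. Its graph is closed, and so it is a
homeomorphism. This proves (c). Observe also that $q$ is open, by Proposition
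\ref{rigid}(b), and that any two of its fibers are isometric, since $D = 0$.

For (b), let $K$ be a Lipschitz constant for $L$. For $(x,x'), (y,y')$ in
$X^{[2]}$, moving the remaining coordinates to nearest points of the other fiber
shows that
\[ |\rho(x,x') - \rho(y,y')| \ \leq \ 2K \max[\hat d(x,y), \hat d(x',y')]. \]
Since $p$ is Lipschitz open, $\rho$ is Lipschitz.

For (a), let $b, b'$ lie in one fiber with $d(b,b') \leq \ep$. Choose $f \in \F$
and $a$ with $(a,b) \in f$. The correspondence
$(\bar V_\ep \cap (X_{p(b)})^2) \circ f_{p(a)}$ has defect zero and contains both
$(a,b)$ and $(a,b')$. So $\rho(b,b') = \rho(a,a) = 0$. It follows that the fibers
of $q$ are finite. As they are isometric, the continuous function $\rho$ takes
only finitely many values. Hence, $1_Y$ is open in $Y^{[2]}$, which says that $q$
is locally injective. An open, locally injective, continuous surjection of
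compact metrizable spaces is a finite covering.
\done

{\bfseries Remark:} Because $D = 0$, any point of $Y$ is carried to any other by
an isometry of their fibers, so the fibers are homogeneous. If $Z$ is a point,
the distance in $Y$ to a minimal set lifts to an invariant function on $X$, which
is locally constant in (a) and Lipschitz in (b). It vanishes by Lemma \ref{lyap}.
Thus, $Y$ is minimal, as in the theorem of \cite{AW}.
\vspace{.5cm}

It is natural to ask for more.

\begin{ques} Does Theorem \ref{main} hold for every factor map? \end{ques}

It does not. The failure of (O) at a single fixed point is enough.

\begin{ex}\label{exopen} The two-sided shift $f$ on $X = \{0,1\}^{\Z}$ has a
factor map $p$ onto a homeomorphism, open over every point but one, such that $f$
is not chain mixing over $Z$ and every intermediate isometric extension is
trivial.
\end{ex}

\pf Let $B$ be the orbit closure of $\xi = \dots 0000101010 \dots$. It consists
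of the orbit of $\xi$, a fixed point and an orbit of period two. Let $p$ collapse
$B$ to a point, so that $X^{[2]} = 1_X \cup (B \times B)$. The pairs
$(x,y) \in X^{[2]}$ with $\{ x_0x_1, \ y_0y_1 \} = \{ 01, \ 10 \}$ form a
nonempty, proper clopen set which $f^{[2]}$ maps into itself. So $f^{[2]}$ is not
chain transitive. Any two points of the orbit of $\xi$ are backward asymptotic.
A lifted metric therefore vanishes on such pairs, and they are dense in
$B \times B$.
\done

Nor can we allow a noninvertible base. For the open map from the two-sided shift
onto the one-sided shift, $f^{[2]}$ is not surjective and so is not chain
transitive, while any two points in a fiber are forward asymptotic. The two
constant maps on a two-point space show that surjectivity is needed in Theorem
\ref{family}.

For part (b), let $\T = \R/\Z$, let $|z|$ be the distance from $z$ to $0$, and
let $\psi(z) = \sqrt{|z|}$. Let $X_+$ and $X_-$ be copies of $\T \times [0,1]$
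with the metrics
\[ d_\pm((z,t),(z',t')) \ = \ |z - z'| + |(t \mp \psi(z)) - (t' \mp \psi(z'))|. \]
On each copy let $f_0(z,t) = (z + \alpha,t)$, with $\alpha$ irrational. A
Lyapunov function for $f_0$ is constant on each minimal circle, and so has the
form $u(t)$. For $0 < s \leq 1/2$, the circles at heights $t$ and $t + s$ contain
points, one over $0$ and the other over $s^2$, at distance $s^2$. So a
$K$-Lipschitz Lyapunov function satisfies $|u(t+s) - u(t)| \leq Ks^2$ and is
constant. By Lemma \ref{lyap}, $f_0$ is strong chain transitive on each copy.

\begin{ex}\label{exlip} Theorem \ref{main}(b) fails if $p$ is only assumed to be
open, even when the base is an irrational rotation.
\end{ex}

\pf Let $X$ be the disjoint union of $X_+$ and $X_-$, with points of different
copies at distance $3$, and let $p(z,t) = z$. Let $f$ relate $(z,t)$ to the points
$(z + \alpha,t')$ of the same copy with $t' \leq t$. When $t = 1$, let it relate
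$(z,t)$ to the whole fiber over $z + \alpha$. This closed relation contains $f_0$
and leads from each copy to the other, so it is strong chain transitive. Every
fiber is the image of a single point, so every lifted metric is zero.

On $X^{[2]}$ let $L = 1$ for two points in the same copy, and let
$L = \min(1,t + t')$ for points $(z,t), (z,t')$ in different copies. This is a
nonconstant Lyapunov function for $f^{[2]}$. It is Lipschitz because
$t + t' = (t - \psi(z)) + (t' + \psi(z))$. So $f$ is not strong chain mixing over
$\T$.
\done

\section{Distal Factors and Weak Mixing}

We use two results of Furstenberg \cite{F63}, see also \cite{Au} Chapter 7.
First, a factor map between minimal, distal systems is open. Second, a minimal,
distal system on a compact metrizable space $W$ has a tower of factors $W_\beta$,
indexed by the ordinals $\beta \leq \eta$, such that $W_0$ is a point,
$W_\eta = W$, each $W_{\beta + 1} \to W_\beta$ is isometric, and at a limit
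ordinal $W_\beta$ is the inverse limit of its predecessors.

\begin{lem}\label{step} Let $f$ be a vague transitive closed relation and let
$p = q \circ \pi$ be an intermediate isometric extension. If the homeomorphism on
$Z$ is minimal and distal, then so is the homeomorphism on $Y$.
\end{lem}

\pf Let $\rho$ be the fiber metric on $Y$. The orbit of a pair of points in
different fibers stays away from the diagonal because $Z$ is distal. The orbit of
a pair of distinct points in one fiber does so because $\rho$ is continuous and
invariant. So $Y$ is distal.

Let $M \subset Y$ be a minimal set. The restriction $q : M \to Z$ is a factor map
between minimal, distal systems and so is open. Hence,
\[ u(y) \ = \ \min \{ \rho(y,y') : y' \in M, \ q(y') = q(y) \} \]
is continuous. It is invariant and its zero-set is $M$. By Lemma \ref{lyap}(c),
$u \circ \pi$ is constant. Thus, $M = Y$.
\done

\begin{lem}\label{largest} If $f$ is vague mixing over $Z$, then every factor map
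$\tau$ from $f$ onto a minimal, distal homeomorphism is constant on the fibers of
$p$.
\end{lem}

\pf Let $\tau_\beta : X \to W_\beta$ be the induced maps onto the levels of the
tower. We show by induction that each is constant on the fibers of $p$. This is
clear for $\beta = 0$ and it passes to inverse limits. Assume it for $\beta$, and
let $\rho$ be the fiber metric of $W_{\beta+1} \to W_\beta$. Then
$\rho(\tau_{\beta+1}(x),\tau_{\beta+1}(x'))$ is defined on all of $X^{[2]}$. It
is continuous and invariant, and it vanishes on the diagonal. By Lemma
\ref{lyap}(c) it is zero.
\done

{\bfseries Proof of Theorem \ref{structure}:} Consider the closed equivalence
relations $R$ on $X$ such that $f$ induces a minimal, distal homeomorphism on
$X/R$. One of them is $X \times X$. The quotient by the intersection of a nested
collection of them is the inverse limit of the quotients, and minimality and
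distality pass to inverse limits. By Zorn's Lemma there is such an $R$ which is
minimal under inclusion. Let $Z = X/R$. As a Hausdorff quotient of $X$, it is
metrizable.

Since $Z$ is minimal, (O) holds. By Lemma \ref{step} and the choice of $R$, every
intermediate isometric extension is trivial. By Theorem \ref{main}(c), every
$f^{[n]}$ is vague transitive. Finally, Lemma \ref{largest} shows that any
minimal, distal factor over which $f$ is vague mixing is the largest minimal,
distal factor. This gives uniqueness.
\done

{\bfseries Remark:} Theorem \ref{structure} holds as well when $f$ is replaced by
a vague transitive group $\F$ of homeomorphisms. Furstenberg's results apply to
all groups, and so only Proposition \ref{vanish}(c) over a minimal base has to be
checked. Here $D(x,y) = D(\gamma(x),\gamma'(y))$ for all $\gamma, \gamma' \in \F$.
If $(x,y)$ is a limit of pairs in $P$, choose $\gamma, \gamma'$ which move $x, y$
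over $U_\ep$. Then (\ref{near}) and (\ref{bound}) give $D(x,y) \leq 2\omega(\ep)$.
So $P$ is closed, and it equals $X \times X$.
\vspace{.5cm}

As every factor of a minimal homeomorphism is minimal, Theorems \ref{main}(c) and
\ref{structure} give the following.

\begin{cor}\label{minimal} An extension of minimal homeomorphisms is vague mixing
iff it has no nontrivial intermediate isometric extension. Every minimal
homeomorphism is vague mixing over its maximal distal factor.
\end{cor}
\done

Akin and Wiseman \cite{AW} showed that vague mixing and weak mixing agree for a
minimal homeomorphism. Over a factor they differ, and the familiar Sturmian
example shows that only the former yields a structure theorem of this kind.

\begin{ex}\label{sturm} A Sturmian shift $f$ has no minimal, distal factor for
which $f^{[2]}$ is topologically transitive.
\end{ex}

\pf By Lemma \ref{largest}, such a factor would be the maximal distal factor.
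This is the irrational rotation obtained by identifying the pairs
$(f^k(x),f^k(x'))$, $k \in \Z$, for one pair $(x,x')$ which is asymptotic in both
directions. So $X^{[2]}$ consists of the diagonal and the orbits of $(x,x')$ and
$(x',x)$. These two orbits are disjoint, open, invariant sets.
\done

Finally, Theorem \ref{structure} has no analogue for strong chains.

\begin{ex}\label{exstrong} There is a strong chain transitive homeomorphism which
is not strong chain mixing over any minimal homeomorphism.
\end{ex}

\pf We use $f_0$ on $X_+$, defined before Example \ref{exlip}. Suppose that it is
strong chain mixing over a minimal $Z$, with factor map $p$. The function
$|z - z'|$ of the pair $((z,t),(z',t'))$ is Lipschitz and invariant on $X^{[2]}$,
and so it is zero. Thus, each fiber of $p$ lies in a segment
$\{ z \} \times [0,1]$. By minimality $p(\T \times \{ 0 \}) = Z$, and so every
fiber contains the lower endpoint of its segment. Hence, the fibers are exactly
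these segments. But then
\[ |t - t'| \ = \ |(t - \psi(z)) - (t' - \psi(z))| \]
is a nonconstant, Lipschitz, invariant function on $X^{[2]}$, contrary to Lemma
\ref{lyap}(b).
\done

\end{document}
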